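# One scalar control suffices for the three-dimensional Stokes system in a generic domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an open dense set of smooth bounded domains in $\mathbb R^3$, we prove a Lebeau–Robbiano spectral inequality for the no-slip Stokes operator in which only one velocity component is observed, on an arbitrary set of positive measure. In these domains the Stokes system is null controllable by a force of fixed direction, at the optimal cost $e^{C/T}$. The Navier–Stokes system is locally null controllable in the same way and at the same cost, and the Boussinesq system is locally null controllable by a localized heat source alone.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded connected open set with $C^\infty$ boundary $\Gamma$ and outer normal $\nu$. The direction $\mathbf e=(0,0,1)$ is called vertical. Let $H$ and $V$ be the usual spaces of divergence-free fields, and let $A$ be the Dirichlet Stokes operator, with orthonormal eigenfunctions $\varphi_j$ and eigenvalues $\mu_j$. We write $\|\cdot\|$ for the $L^2$ norm and put
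$$E_k=\operatorname{span}\{\varphi_j:\mu_j\le k^2\}.$$

We consider three systems, each with a single scalar control $v$ supported in $\omega\subset\Omega$:
$$y_t-\Delta y+\nabla p=v1_\omega\mathbf e,\tag{S}$$
$$y_t-\Delta y+(y\cdot\nabla)y+\nabla p=v1_\omega\mathbf e,\tag{NS}$$
$$y_t-\Delta y+(y\cdot\nabla)y+\nabla p=\vartheta\mathbf e,\qquad \vartheta_t-\Delta\vartheta+y\cdot\nabla\vartheta=v1_\omega.\tag{B}$$
In all three, $\operatorname{div}y=0$ and the boundary conditions are homogeneous Dirichlet.

### 1.1. Previous results

*Two components.* Coron and Guerrero [11] proved null controllability of the Stokes system with two scalar controls. Chaves-Silva and Lebeau [7] proved a spectral inequality and the cost $e^{C/T}$ with three controls; see [8] for measurable sets. Chaves-Silva, Ferreira-Silva and Souza [6] obtained the spectral inequality and this cost with two.

*One component.* Lions and Zuazua [19] showed that even approximate controllability of (S) fails in a circular cylinder, and that it holds in cylinders with generic cross-section; see also Díaz and Fursikov [13]. Because of the counterexample, two controls are usually regarded as the minimum for the linear system. I know of no earlier null controllability result for (S) in any domain.

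*Nonlinear systems.* Coron and Lissy [12] proved local null controllability of (NS) in every domain by the return method, which relies on the nonlinearity. Whether the cost is $e^{C/T}$ is posed as an open problem in [6]. For the three-dimensional Boussinesq system, the local null controllability results of Carreño [4] and of Hernández-Santamaría [15], the latter with cost $e^{C/T}$, need a velocity control in addition to the heat source.

### 1.2. Main theorem

Fix any smooth bounded connected $\Omega_0\subset\mathbb R^3$. Let $\mathcal D$ be the set of smooth embeddings $\Phi:\overline{\Omega}_0\to\mathbb R^3$, with the $C^\infty$ topology. It is open in a Fréchet space, hence a Baire space. We write $\Omega=\Phi(\Omega_0)$.

**Theorem 1.** *There is an open dense set $\mathcal G\subset\mathcal D$ with the following property. For every $\Phi\in\mathcal G$ and every measurable $\omega\subset\Omega$ of positive measure, there is $C>0$ such that the following hold for all $k\ge1$ and $T\in(0,1]$.*

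*(a) Every $f\in E_k$ satisfies*
$$\|f\|_{L^2(\Omega)^3}\le e^{Ck}\,\|f_3\|_{L^1(\omega)}.\tag{1.1}$$

*(b) Every $y_0\in H$ can be driven to $0$ at time $T$ in (S), with $\|v\|_{L^2}\le e^{C/T}\|y_0\|$.*

*(c) If $\|y_0\|_V\le e^{-C/T}$, there is a control with $\|v\|_{L^2}\le e^{C/T}\|y_0\|_V$ for which the strong solution of (NS) exists on $[0,T]$ and vanishes at time $T$.*

*(d) If $\omega$ is open, statement (c) holds for (B), with $(y_0,\vartheta_0)\in V\times H^1_0(\Omega)$ in place of $y_0\in V$.*

The rate in (b) is optimal whenever $\Omega\setminus\overline\omega\neq\emptyset$ (Section 7). Some restriction on $\Omega$ is necessary. In a body of revolution about the vertical axis there are pure swirl eigenfunctions. Their third component vanishes, so (a) and (b) fail.

Part (c) answers the question of [6] for an open dense set of domains. The question remains open in the exceptional domains. The set $\mathcal G$ comes from a category argument, but it rests on the following explicit criterion.

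### 1.3. A geometric criterion

On $\Gamma$, write $w^\top=w-(w\cdot\nu)\nu$ and put
$$h=\mathbf e\times\nu,\qquad \mathcal P=\{h=0\},\qquad \mathcal C=\{\nu_3=0\},\qquad Z=\mathcal P\cup\mathcal C,\qquad \Gamma^*=\Gamma\setminus Z.$$
A *level arc* is a regular arc in $\Gamma\setminus\mathcal P$ on which $x_3$ is constant. Level arcs are tangent to $h$. A line with direction $\theta$ through $y\in\Gamma$ is *admissible at $y$* if $\theta\cdot h(y)=0$, or if $y\in\mathcal C$ and $\theta_3=0$.

**(G1)** The set $\mathcal P$ is finite, and $\mathcal C$ is a finite disjoint union of smooth closed curves. No line has contact of infinite order with $\Gamma$. The function $\nu_3$ is not constant on any level arc.

**(G2)** Let $\gamma\subset\Gamma^*$ be a level arc and let $\sigma\in\mathbb R$ satisfy $\sigma^2|\mathbf e^\top|^2<1$ on $\gamma$. Fix a sign such that
$$\theta=\sigma\mathbf e^\top\pm\big(1-\sigma^2|\mathbf e^\top|^2\big)^{1/2}\nu\tag{1.2}$$
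is nowhere vertical on $\gamma$. Then, for some $x\in\gamma$, the line $x+\mathbb R\theta(x)$ is admissible at no point other than $x$.

**(G3)** There are no points $x',x,y,y'\in Z$, with $x'\ne x$, $x\ne y$ and $y\ne y'$, having both of these properties:

- they all lie in one horizontal plane, or they all lie in $\mathcal P$;
- the lines $xx'$ and $yy'$ are the mirror images of the line $xy$ in the tangent planes at $x$ and at $y$, respectively.

**(U)** No eigenfunction of $A$ has identically vanishing third component.

**Theorem 2.** *If $\Omega$ satisfies (G1)–(G3) and (U), then (a)–(d) hold for every $\omega$ as in Theorem 1.*

Condition (U) is plainly necessary for (b). So under (G1)–(G3), it is equivalent to null controllability of (S).

### 1.4. Method

We study the hyperbolic Stokes system $u_{tt}+Au=0$, considered earlier in [5, 9]. Waves with horizontal polarization are invisible in $u_3$, and only the boundary can reveal them. Mode conversion at the boundary plays a similar role in thermoelasticity [18, 3].

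Following one ray at a time is not enough here, since a normally reflected wave keeps its polarization to leading order. The key point is that when $u_3$ is smooth, singularities also propagate *along level arcs*. One invisible ray therefore forces a whole family of invisible rays, which (G2) excludes. This gives observability of Stokes waves from $u_3$ on all of $\Omega$, with a finite loss of derivatives (Sections 3 and 4).

To pass from $\omega$ to $\Omega$ despite that loss, we need an estimate for one component whose remainder is smaller than every power of $k$. Section 5 obtains it from a Carleman estimate for an $\ell^2$-valued Helmholtz equation.

## 2. The geometric conditions are generic

**Proposition 3.** *Conditions (G1)–(G3) hold on a residual subset of $\mathcal D$.*

*Proof.* We use this consequence of the multijet transversality theorem [14, Ch. II, Thm. 4.13]:

> Let $Y$ be a semialgebraic set of $m$-tuples of jets of surfaces in $\mathbb R^3$, with distinct base points. If $Y$ has codimension greater than $2m$, then for a residual set of $\Phi$ no $m$-tuple of jets of $\Gamma$ belongs to $Y$.

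To deduce it, stratify $Y$. The map from jets of immersions to jets of surfaces is a submersion, and the restriction $\Phi\mapsto\Phi|_{\partial\Omega_0}$ is continuous and open.

**(G1).** Each of the following events at one point has codimension at least $3$:

- $\nu=\pm\mathbf e$ and the Gauss curvature vanishes;
- $\nu_3=0$ and $d\nu_3=0$;
- the derivatives of orders $2,\dots,5$ of a graph function of $\Gamma$ vanish along some tangent direction;
- the point is not in $\mathcal P$, and the first three derivatives of $\nu_3$ along the level arc vanish.

For the last event, write $\Gamma$ as $x_1=\psi(x_2,x_3)$, exchanging $x_1$ and $x_2$ if needed. The equations $\partial_2^j\nu_3=0$, $j=1,2,3$, can be solved successively for $\partial_2^j\partial_3\psi$. Excluding these four events gives (G1).

**(G3).** Let $m$ be the number of distinct points among $x',x,y,y'$. If they all lie in $\mathcal P$, there are $2m$ conditions on the tangent planes. The mirror property adds at least one condition on the positions.

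If they lie in a horizontal plane, there are $m-1$ conditions on the positions and at least one on each tangent plane. The tangent planes at $x$ and $y$ are horizontal or vertical, and each reflects a given horizontal line onto a given horizontal line. So each belongs to a finite set, which adds two further conditions. In both cases the codimension is at least $2m+1$.

**(G2).** Assume that (G1) holds and that (G2) fails on an arc $\gamma(s)$, parametrized by length. Write
$$\nu=\cos\phi\,n+\sin\phi\,\mathbf e,\qquad \theta=\alpha n+\beta\mathbf e,$$
where $n(s)$ is a horizontal unit normal to $\gamma$. Here $\cos\phi\ne0$, $\alpha\neq0$ and $\alpha^2+\beta^2=1$. Formula (1.2) gives $\beta-\alpha\tan\phi=\sigma$. By (G1), it follows that $(\alpha,\beta)$ is not constant on any subarc. After shrinking the arc we may assume $\beta\ne0$. Admissibility at $y$ then means $\nu(y)\cdot\gamma'(s)=0$.

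Let $F(s,r)$ be a defining function of $\Gamma$ evaluated at $\gamma(s)+r\theta(s)$. By (G1), each zero of $F$ lies in one of the sets $\{\partial_r^{j-1}F=0,\ \partial_r^jF\ne0\}$. So the zeros with $r\ne0$ are covered by countably many graphs of smooth nonvanishing functions over compact intervals. By Baire's theorem, one of these functions $r(s)$ satisfies, on a whole subinterval,
$$y(s):=\gamma(s)+r(s)\theta(s)\in\Gamma,\qquad \gamma'(s)\in T_{y(s)}\Gamma.\tag{2.1}$$

Suppose $y'$ were parallel to $\gamma'$ throughout. Since $n'$ is parallel to $\gamma'$, both $r\alpha$ and $r\beta$ would be constant, and so would $(\alpha,\beta)$. Hence $y'(s_0)$ and $\gamma'(s_0)$ are independent for some $s_0$.

Now count conditions on the pair of $5$-jets of $\Gamma$ at $\gamma(s_0)$ and $y(s_0)$. Fix the first jet. Up to signs, the $4$-jets of $y(s)$ and $\gamma'(s)$ are then determined by six parameters, namely $\sigma$ and the $4$-jet of $r$. In particular $y(s_0)$ is determined, which is three conditions.

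Take affine coordinates at $y(s_0)$ whose first two axes are $y'(s_0)$ and $\gamma'(s_0)$, and write $\Gamma$ as $z_3=\psi(z_1,z_2)$. Differentiate the first relation in (2.1) $j$ times and the second $j-1$ times. This determines $\partial_1^j\psi(0)$ and $\partial_1^{j-1}\partial_2\psi(0)$ from lower derivatives, for $j=1,\dots,4$. These are eight more conditions. The codimension is at least $11-6=5>4$. ∎

## 3. Stokes waves with a smooth third component

A *Stokes wave* is a solution on $\mathbb R\times\Omega$ of
$$\Box u+\nabla p=0,\qquad \operatorname{div}u=0,\qquad u|_\Sigma=0,$$
where $\Box=\partial_t^2-\Delta$, $\Sigma=\mathbb R\times\Gamma$, and $p$ has zero mean. The norms
$$[u]_m^2=\|A^{m/2}u(t)\|^2+\|A^{(m-1)/2}u_t(t)\|^2$$
do not depend on $t$, and $[u_t]_m=[u]_{m+1}$. Let $\mathcal W^m$ be the Hilbert space of real waves with $[u]_m<\infty$. Elements of $\mathcal W^6$ belong to $C^4(\mathbb R\times\overline\Omega)$, so all traces below are classical.

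**Proposition 4.** *Assume (G1)–(G3). If $u\in\mathcal W^6$ and $u_3\in C^\infty(\mathbb R\times\overline\Omega)$, then $u\in C^\infty(\mathbb R\times(\overline\Omega\setminus Z))$.*

### 3.1. Standard microlocal facts

Points of $T^*\Sigma\setminus0$ are written $\rho=(t,x;\tau,\eta)$, with $\eta\in T_x\Gamma\subset\mathbb R^3$. A *ray* is a null bicharacteristic of $\Box$ in the whole space:
$$s\mapsto(t_0+s,\ x_0+s\theta;\ \tau,\ -\tau\theta),\qquad|\theta|=1,\quad\tau\ne0.$$
When it passes over $y\in\Gamma$ at time $t$, we say that it *hits* $(t,y;\tau,-\tau\theta^\top)$.

If $|\eta|<|\tau|$, exactly two rays hit $\rho$. Their directions are
$$\theta_\pm=-\eta/\tau\pm(1-|\eta|^2/\tau^2)^{1/2}\nu.$$
Each has a short piece over $\Omega$ adjacent to $x$. We call the ray *regular for $w$ at $\rho$* if this piece avoids $WF(w)$.

We use three standard facts; see [16, Chs. 18, 20, 24, 26] and [23, Ch. IX].

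**(M1)** Let $Q$ be $\Box$ or a nonvanishing real vector field. Outside $WF(Qw)$, the set $WF(w)$ lies in the characteristic set of $Q$ and is invariant under the bicharacteristic flow.

**(M2)** Let $w\in C^2(\mathbb R\times\overline\Omega)$, with $\Box w$ smooth up to the boundary near $(t,x)$.

- If $|\eta|>|\tau|$ and $w|_\Sigma=0$, then $\rho\notin WF(\partial_\nu w)$.
- If $|\eta|<|\tau|$, the two rays correspond to two scalar pseudodifferential operators $\Lambda$ on $\Sigma$, with principal symbols $\pm i(\tau^2-|\eta|^2)^{1/2}$ near $\rho$. If a ray is regular for $w$ at $\rho$, then $\rho\notin WF(\partial_\nu w-\Lambda(w|_\Sigma))$ for the corresponding $\Lambda$.

**(M3)** The harmonic Dirichlet-to-Neumann map $\mathcal N$, applied at each time, is microlocally a pseudodifferential operator on $\Sigma$ in the region $\eta\ne0$. Its principal symbol is $|\eta|$. (See [16, Thm. 18.1.35].)

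### 3.2. Reflection of singularities

Let $u\in\mathcal W^6$, $\zeta=\operatorname{curl}u$ and $b=\partial_\nu u|_\Sigma$. Then $\Box\zeta=0$, $\operatorname{div}\zeta=0$ and $\Delta p=0$. On $\Sigma$ the no-slip condition gives
$$b\cdot\nu=0,\qquad \zeta=\nu\times b,\qquad \operatorname{curl}\zeta=-\nabla p,\qquad \operatorname{div}_\Gamma b=-\partial_\nu p.\tag{3.1}$$
The last identity is the normal component of the third.

The divergence and curl of $\zeta$ determine $\partial_\nu\zeta$ up to tangential derivatives of $\zeta$. Hence
$$S:=WF(b)\cup WF(\nabla p|_\Sigma)=WF(\zeta|_\Sigma)\cup WF(\partial_\nu\zeta|_\Sigma).$$

**Lemma 5.**

*(i) Every point of $WF(\zeta)$ over $\mathbb R\times\Omega$ lies on a ray that hits $S$ at an earlier time and at a later time.*

*(ii) Let $\rho=(t,x;\tau,\eta)\in S$ with $|\eta|<|\tau|$. Each of the lines $x+\mathbb R\theta_\pm$ carries a ray that hits $S$ over a point $y\ne x$.*

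*Proof.* (i) The distribution $\Box(1_\Omega\zeta)$ is the sum of a single and a double layer on $\Sigma$, whose densities are the Cauchy data of $\zeta$. A ray can meet its wave front set only where it hits $S$. Every ray leaves $\overline\Omega$ in both directions, so (M1) gives the claim.

(ii) If one of the two rays is not regular for $\zeta$ at $\rho$, we follow it away from $x$, and (i) gives the point $y$. If both are regular, (M2) gives $\rho\notin S$, because the difference of the two operators $\Lambda$ is elliptic. This settles the case $\eta=0$, where the two lines coincide.

Let $\eta\ne0$, and suppose that one ray is regular. By (M2) and (M3), the traces of the equations $\operatorname{div}\zeta=0$ and $\operatorname{curl}\zeta+\nabla p=0$ form, near $\rho$, a pseudodifferential system for $(\zeta,p)|_\Sigma$ with smooth right side. Its principal symbol is
$$(\zeta,p)\mapsto\big(i\xi\cdot\zeta,\ \ i\xi\times\zeta+(i\eta+|\eta|\nu)p\big),\qquad \xi=\eta+\lambda\nu,$$
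where $\lambda=\pm(\tau^2-|\eta|^2)^{1/2}$ is real.

For an element of the kernel, take the scalar product of the second entry with $\xi$. This gives $(i|\eta|^2+\lambda|\eta|)p=0$, so $p=0$. Then $\xi\cdot\zeta=0$ and $\xi\times\zeta=0$, so $\zeta=0$. The system is elliptic, and therefore $\rho\notin S$. This contradiction shows that neither ray is regular. ∎

### 3.3. Proof of Proposition 4

**Step 1: location of $S$.** The function $\partial_3p=-\Box u_3$ is smooth on $\mathbb R\times\overline\Omega$. Its trace is $(\nu_3\mathcal N+\mathbf e^\top\cdot\nabla_\Gamma)(p|_\Sigma)$, and this operator has symbol $\nu_3|\eta|+i\eta_3$. By (M3),
$$WF(\nabla p|_\Sigma)\subset\{\eta=0\}\cup\{x\in\mathcal C,\ \eta_3=0\}.\tag{3.2}$$

Away from $\mathcal P$, the vectors $h$ and $\mathbf e^\top$ form an orthogonal tangent frame, and $b\cdot\mathbf e^\top=b_3$ is smooth. Also $\operatorname{div}_\Gamma h=0$, since $h$ is the rotated surface gradient of $x_3$. So (3.1) gives, modulo smooth functions,
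$$b=ah,\qquad h\cdot\nabla_\Gamma a=-\partial_\nu p\tag{3.3}$$
for a scalar function $a$. Since $h=0$ on $\mathcal P$, we obtain on all of $\Sigma$
$$S\subset\{\eta\cdot h=0\}\cup\{x\in\mathcal C,\ \eta_3=0\}.\tag{3.4}$$
Thus a ray that hits $S$ over $y$ lies over a line that is admissible at $y$.

**Step 2: the pressure.** By (G2) with $\sigma=0$, there is $x\in\Gamma^*$ whose normal line is admissible at no other point. Lemma 5(ii) gives $(t,x;\tau,0)\notin S$ for all $t$ and all $\tau\neq0$. With (3.2), this shows that $\nabla p|_\Sigma$ is smooth near $\mathbb R\times\{x\}$. Since $\partial_3\nabla p$ is smooth and $\mathbf e$ is transverse to $\Gamma$ at $x$, the field $\nabla p$ is smooth in a neighbourhood of $\mathbb R\times\{x\}$ in $\mathbb R\times\overline\Omega$.

Let $\chi\in C_c^\infty(\mathbb R)$. The time Fourier transform of $\chi(t)\nabla p$ is harmonic in space and bounded in $L^2(\Omega)$. On some ball it decreases rapidly in the frequency. By the three-ball inequality and interior estimates, it decreases rapidly, with all spatial derivatives, on every compact subset of $\Omega$. So $\nabla p$ is smooth in $\mathbb R\times\Omega$. Integrating vertically once more gives
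$$\nabla p\in C^\infty\big(\mathbb R\times(\overline\Omega\setminus\mathcal C)\big).\tag{3.5}$$

**Step 3: $S$ has no point over $\Gamma^*$.** The bicharacteristics of the vector field $h$ are the curves
$$(t,\gamma(s);\ \tau,\ \kappa\mathbf e^\top(\gamma(s))),\tag{3.6}$$
where $\gamma$ is a level arc and $t,\tau,\kappa$ are fixed. Suppose $S$ has a point over $\Gamma^*$. By (3.3), (3.5) and (M1), $WF(b)$ contains a whole curve (3.6) with $\gamma\subset\Gamma^*$.

Apply (M2) to $u$, using (3.5). This gives $|\kappa\mathbf e^\top|\le|\tau|$ on $\gamma$, and in particular $\tau\ne0$. By (G1), $|\mathbf e^\top|^2=1-\nu_3^2$ is not constant on $\gamma$, so the inequality is strict on a subarc.

The directions $\theta_\pm$ are given by (1.2) with $\sigma=-\kappa/\tau$. Their difference is a nonzero multiple of $\nu$, so one of them is nowhere vertical on a smaller subarc. By Lemma 5(ii) and Step 1, every line of the corresponding family is admissible at a second point. This contradicts (G2).

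**Step 4: points over $\mathcal C$.** Consider a point of $S$ over $\mathcal C$ with $\eta_3\ne0$. By (3.4) it lies on a curve (3.6) with $\kappa\ne0$. By (3.2), $\nabla p|_\Sigma$ is microlocally smooth along this curve. So (3.3) and (M1) show that the curve lies in $S$. By (G1), $\gamma$ contains points of $\Gamma^*$, contradicting Step 3. Therefore
$$S\subset\{x\in\mathcal P\}\cup\{x\in\mathcal C,\ \eta_3=0\}.\tag{3.7}$$

**Step 5: the interior.** Suppose $\zeta$ is not smooth in $\mathbb R\times\Omega$. By Lemma 5(i), a ray over some line $\ell$ hits $S$ over two distinct points $x,y\in Z$.

The mirror image of $\ell$ at $x$ carries a ray that hits $S$ over some $x'\ne x$. Indeed, if $\ell$ is transverse at $x$, this is Lemma 5(ii). If $\ell$ is tangent, it is its own mirror image and we take $x'=y$. Define $y'$ in the same way.

The tangent planes at $x$ and $y$ are horizontal or vertical. If $\ell$ is horizontal, so are its mirror images, and the four points lie in one horizontal plane. Otherwise none of the three lines is horizontal, and (3.7) puts the four points in $\mathcal P$. Both cases contradict (G3).

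So $\zeta$ is smooth in the interior. Then $\Delta u=-\operatorname{curl}\zeta$ and $u_{tt}=\Delta u-\nabla p$ are smooth there. By ellipticity of $\partial_t^2+\Delta$, so is $u$.

**Step 6: the boundary.** Near a point of $\mathbb R\times\Gamma^*$, both $\Box u$ and the Cauchy data of $u$ are smooth. Since $\Sigma$ is noncharacteristic, Borel's lemma gives a smooth $w$ with the same Cauchy data such that $\Box(u-w)$ vanishes to infinite order on $\Sigma$.

Locally, $W=1_\Omega(u-w)$ satisfies $\Box W\in C^\infty$ across $\Sigma$, and $W$ is smooth off $\Sigma$. By (G1), $\Gamma$ contains no segment. So (M1) shows that $W$ is smooth. ∎

## 4. Observing Stokes waves through one component

Call a wave *finite* if it involves finitely many eigenfunctions. The next lemma shows that energy cannot concentrate on $Z$.

**Lemma 6.** *Assume (G1). There are $L,C>0$ and a compact set $K\subset\overline\Omega\setminus Z$ such that every finite wave satisfies*
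$$[u]_1\le C\|\nabla u\|_{L^2((0,L)\times K)}+C[u]_0.$$

*Proof.* Double integrals are over $(0,L)\times\Omega$, and repeated indices are summed. For a smooth field $X$ on $\overline\Omega$, the Rellich identity reads
$$\begin{aligned}\iint\Box u\cdot(X\cdot\nabla)u={}&\Big[\int_\Omega u_t\cdot(X\cdot\nabla)u\Big]_0^L+\frac12\iint\operatorname{div}X\,(|u_t|^2-|\nabla u|^2)\\&+\iint\partial_iX_j\,\partial_iu\cdot\partial_ju-\frac12\int_0^L\!\!\int_\Gamma(X\cdot\nu)|b|^2.\end{aligned}\tag{4.1}$$

*The pressure terms.* The field
$$\operatorname{curl}(u\times X)=(X\cdot\nabla)u+M_Xu,\qquad M_X=(\operatorname{div}X)I-DX,$$
is divergence free and equals $(X\cdot\nu)b$ on $\Gamma$. It is therefore orthogonal to $\Box u=-\nabla p$. So the left side of (4.1) equals $-\iint\Box u\cdot M_Xu$. After one integration by parts, this is bounded by $C_L[u]_1^2$. Taking $X=\nu$ on $\Gamma$ gives
$$\|b\|_{L^2((0,L)\times\Gamma)}\le C_L[u]_1.$$

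Let $w\in H_0^1(\Omega)^3$, and let $\nabla\psi$ be its gradient part in the Helmholtz decomposition. By (3.1) and the trace inequality,
$$\Big|\int_\Omega\nabla p\cdot w\Big|=\Big|\int_\Gamma\psi\,\partial_\nu p\Big|=\Big|\int_\Gamma b\cdot\nabla\psi\Big|\le C\|b\|_{L^2(\Gamma)}\|w\|^{1/2}\|w\|_{H^1}^{1/2}.$$

Let $\mathcal R$ denote any quantity bounded by $C[u]_1^2+C_L[u]_1^{3/2}[u]_0^{1/2}$, with $C$ independent of $L$. We have shown that $\iint\Box u\cdot Mu=\mathcal R$ for every fixed smooth matrix $M(x)$. For a scalar $M=m(x)$, integration by parts gives $\iint m(|u_t|^2-|\nabla u|^2)=\mathcal R$. Consequently, if $X\cdot\nu\le0$ on $\Gamma$,
$$\iint\partial_iX_j\,\partial_iu\cdot\partial_ju\le\mathcal R,\qquad \iint|\nabla u|^2=\frac L2[u]_1^2+\mathcal R.\tag{4.2}$$

*The multiplier.* We construct $X$ near $Z$ so that, on $Z$, we have $X\cdot\nu<0$ and the symmetric part of $DX$ is positive definite. Near $x_0\in\mathcal P$, take $X=x-x_0-\nu(x_0)$.

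Let $\gamma(s)$ be a component of $\mathcal C$, parametrized by length. It is not horizontal, by (G1). So the mean value $c_0$ of $(\gamma_3')^2$ is positive. Choose a periodic $g$ with $g'=c_0-(\gamma_3')^2$, and put
$$Y=\gamma_3\mathbf e+g\gamma'-\varepsilon\nu.$$
Then $Y\cdot\nu=-\varepsilon$, and $Y'\cdot\gamma'=c_0+O(\varepsilon)>0$ for small $\varepsilon>0$. In a tubular neighbourhood set $X(\gamma(s)+z)=Y(s)+\lambda z$ for $z\perp\gamma'(s)$. For large $\lambda$, the symmetric part of $DX$ is positive definite on $\gamma$.

Multiply $X$ by a nonnegative cutoff that equals $1$ near $Z$ and has small support. Then $X\cdot\nu\le0$ on all of $\Gamma$. By (4.2), for some compact $K\subset\overline\Omega\setminus Z$,
$$L[u]_1^2\le C\|\nabla u\|^2_{L^2((0,L)\times K)}+\mathcal R.$$
Fix $L$ large and apply Young's inequality. ∎

Put $|u_3|_N=\|u_3\|_{C^N([-N,N]\times\overline\Omega)}$.

**Proposition 7.** *Assume (G1)–(G3) and (U). There is $N$ such that every finite wave satisfies $[u]_6\le N|u_3|_N$.*

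*Proof.* We use the closed graph and compactness argument of [2]. The waves $u\in\mathcal W^6$ with $u_3\in C^\infty(\mathbb R\times\overline\Omega)$ form a Fréchet space, with seminorms $[u]_6$ and $|u_3|_N$. By Proposition 4, the map $u\mapsto\nabla\partial_t^6u$ sends this space into $L^2((0,L)\times K)$. Its graph is closed, so it is continuous. Applying Lemma 6 to $\partial_t^6u$, we find $N_0$ such that all finite waves satisfy
$$[u]_7\le C|u_3|_{N_0}+C[u]_6.$$

If the proposition fails, there are finite waves with $[u^n]_6=1$ and $|u^n_3|_n\le1/n$. They are bounded in $\mathcal W^7$, so a subsequence converges in $\mathcal W^6$. The limit $u$ is nonzero, and $u_3=0$ on $\mathbb R\times\Omega$. Averaging in time against $\cos(t\sqrt\mu)$ and $\sin(t\sqrt\mu)$ shows that every eigenprojection of $u(0)$ and of $u_t(0)$ has zero third component. This contradicts (U). ∎

## 5. Smallness of one component up to the boundary

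In this section $\Omega$ is an arbitrary smooth bounded connected domain. We write $O(k^{-\infty})$ for a quantity that is $O(k^{-M})$ for every $M$. A quantity is *negligible* if it is $O(e^{-Mk})$ for every $M$.

**Proposition 8.** *Let $k\to\infty$ along a sequence of integers. Let $f=f^{(k)}\in E_k$ satisfy $\|f\|=1$, and suppose that $\|f_3\|_{L^1(\omega)}$ is negligible. Then $u=\cos(t\sqrt A)f$ satisfies $|u_3|_N=O(k^{-\infty})$ for every $N$.*

We use the standard bounds $\|f\|_{H^s}\le C_sk^s\|f\|$ on $E_k$ and $\dim E_k\le Ck^3$. As in [6], we eliminate the pressure by applying $\Delta$. Since the eigenpressures are harmonic,
$$\Delta(A^nf)=(-\Delta)^n\Delta f\qquad(f\in E_k).\tag{5.1}$$

### 5.1. Three lemmas

**Lemma 9.** *For each compact $K\subset\Omega$ there are $C,\delta>0$ such that every $f\in E_k$ with $\|f\|=1$ and $k\geq 1$ satisfies*
$$\sup_K|\partial^\alpha f_3|\le C^{|\alpha|+1}|\alpha|!\;e^{2k}\,\|f_3\|_{L^1(\omega)}^\delta\qquad\text{for all }\alpha.$$

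*Proof.* By (5.1), the function $\Delta(\cosh(s\sqrt A)f)_3$ is harmonic in $(s,x)\in(-1,1)\times\Omega$. Its $L^2$ norm is at most $Ce^{2k}$. Apply interior analytic estimates first to this function, which equals $\Delta f_3$ at $s=0$, and then to the Poisson equation for $f_3$. It follows that $f_3$ extends holomorphically, with bound $Ce^{2k}$, to a fixed complex neighbourhood of any given compact subset of $\Omega$.

We now use propagation of smallness from measurable sets [24, 1]. If $F$ is holomorphic and bounded by $1$ in a fixed complex neighbourhood of a closed real ball $B_0$, and $|\omega\cap B_0|>0$, then
$$\sup_{B_0}|F|\le C\|F\|_{L^1(\omega\cap B_0)}^{\delta_0}.$$
The two-constants theorem extends such a bound to compact subsets of a connected complex neighbourhood. Cauchy's estimates finish the proof. ∎

Identify a collar of $\Gamma$ with $\Gamma\times[0,r_0]$, where $r$ is the distance to $\Gamma$. Let $D=(-\Delta_\Gamma)^{1/2}$ act on Cartesian components. The next lemma is a version of [7, Lemma B.1]; we include a proof.

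**Lemma 10.** *There is $K_0$ such that, uniformly for $\mu_j\le k^2$,*
$$\big\|1_{\{D\ge2K_0k\}}(\Delta\varphi_j|_\Gamma)\big\|_{H^1(\Gamma)}=O(k^{-\infty}).$$

*Proof.* Call $\Theta=\chi(r)\psi(D/k)$ a cutoff if $\chi\in C_c^\infty([0,r_0))$ and $\psi$ is smooth, supported in $(K_0,\infty)$, and equal to $1$ near infinity. Then
$$K_0k\|\Theta w\|_{H^s}\le C_s\|\Theta w\|_{H^{s+1}},\tag{5.2}$$
with $C_s$ independent of $K_0$.

Given $\Theta$, choose a cutoff $\widetilde\Theta$ whose two factors equal $1$ near the supports of $\chi$ and $\psi$. The operator $\psi(D/k)$ is semiclassical pseudodifferential, with parameter $1/k$ [25, Ch. 14]. The symbolic calculus and (5.2) give, for a differential operator $Q$ of order $m$ and integers $s\geq0$,
$$\|[Q,\Theta]w\|_{H^s}\le Ck^{-1}\|\widetilde\Theta w\|_{H^{s+m}}+O(k^{-\infty})\|w\|_{H^{s+m}}.\tag{5.3}$$

Let $\varphi=\varphi_j$, with pressure $p$ of zero mean, and put $J(\Theta)=\|\Theta\varphi\|_{H^2}+\|\Theta p\|_{H^1}$. Apply the elliptic Stokes estimate
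$$\|w\|_{H^2}+\|\nabla q\|\le C\big(\|-\Delta w+\nabla q\|+\|\operatorname{div}w\|_{H^1}\big),\qquad w|_\Gamma=0,$$
to $(w,q)=(\Theta\varphi,\Theta p)$. By (5.2), the term $\mu_j\|\Theta\varphi\|$ is at most $CK_0^{-2}\|\Theta\varphi\|_{H^2}$, so it is absorbed for large $K_0$. The other terms on the right are commutators. Hence
$$J(\Theta)\le Ck^{-1}J(\widetilde\Theta)+O(k^{-\infty}).$$

Starting from $J=O(k^2)$ and iterating, we get $J(\Theta)=O(k^{-\infty})$ for every cutoff. By interpolation, $\Theta\varphi=O(k^{-\infty})$ in every $H^s$. By (5.3), the same holds for $\Theta\Delta\varphi$. Now take traces, with $\chi(0)=1$ and $\psi=1$ on $[2K_0,\infty)$. ∎

Conjugation by the square root of the Jacobian of the collar coordinates, which equals $1$ on $\Gamma$, turns $\Delta$ into $\partial_r^2-R(r)$. Here $R(r)$ is a smooth family of symmetric second-order operators on $L^2(\Gamma)$ with positive principal symbol. Primes will denote $\partial_r$. By Gårding's inequality we can fix $\beta\ge1$ such that
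$$\langle R'w,w\rangle\le\beta\langle Rw,w\rangle+C\|w\|^2.\tag{5.4}$$
In the next lemma, norms and scalar products are those of $L^2(\Gamma;\ell^2)$, and integrals are over $0<r<r_0$.

**Lemma 11.** *Let $k\geq1$, and let $B$ be an operator on $\ell^2$ with*
$$\|B\|\le8k^2,\qquad B^*B-BB^*\ge-16k^3.\tag{5.5}$$
*Put $q=\lambda e^{\beta r}$ and $P=(\partial_r-q)^2-R+B$. There is $C_0=C_0(\Omega)$ such that, for $\lambda\ge C_0k$ and all smooth $w$ vanishing near $r=r_0$,*
$$\lambda^3\int\|w\|^2+\lambda^3\|w(0)\|^2\le\int\|Pw\|^2+2\lambda\langle R(0)w(0),w(0)\rangle.$$

*Proof.* Write $B=B_1+iB_2$ with $B_1,B_2$ self-adjoint. Both commute with $\partial_r$, $q$ and $R$. Split $P=P_s+P_a$, where
$$P_s=\partial_r^2+q^2-R+B_1,\qquad P_a=-2q\partial_r-q'+iB_2.$$
Then $\int\|Pw\|^2\ge\int\|P_sw\|^2+I$, with $I=2\operatorname{Re}\int\langle P_sw,P_aw\rangle$. Integration by parts gives
$$\begin{aligned}I={}&\int\Big(4q'\|w'\|^2+2q''\operatorname{Re}\langle w',w\rangle+4q^2q'\|w\|^2-2q\langle R'w,w\rangle+\tfrac12\langle[B^*,B]w,w\rangle\Big)\\&+\Big(2q\|w'\|^2+2q\langle(q^2-R+B_1)w,w\rangle+2\operatorname{Re}\langle w',(q'-iB_2)w\rangle\Big)\Big|_{r=0}.\end{aligned}$$

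We estimate the term with $R'$ by (5.4) and the identity
$$\begin{aligned}\int q\langle Rw,w\rangle={}&-\lambda\operatorname{Re}\langle w'(0),w(0)\rangle-\int q\|w'\|^2-\int q'\operatorname{Re}\langle w',w\rangle\\&+\int q\langle(q^2+B_1)w,w\rangle-\int q\operatorname{Re}\langle P_sw,w\rangle.\end{aligned}$$
Since $q'=\beta q$ and $\lambda\le q\le C\lambda$, the interior terms of $I$ are at least
$$\int\Big(6\beta q\|w'\|^2+2\beta q^3\|w\|^2-C\lambda(\|w'\|+\|P_sw\|)\|w\|-C(\lambda k^2+k^3)\|w\|^2\Big).$$
The terms at $r=0$ are at least
$$2\lambda\|w'\|^2+2\lambda(\lambda^2-8k^2)\|w\|^2-2\lambda\langle Rw,w\rangle-C(\lambda+k^2)\|w'\|\|w\|.$$
For $\lambda\ge C_0k$ with $C_0$ large, Young's inequality gives the result. ∎

The commutator bound in (5.5) is what permits $\lambda$ of order $k$. Treating $B$ as a bounded potential would require $\lambda$ of order $k^{4/3}$.

### 5.2. Proof of Proposition 8

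**Step 1: a weighted shift.** Put $m=8k$ and $\varpi_n=k\min(n+1,m)$ for $n\geq 0$. Define $B$ on $\ell^2$ by $(Bz)_n=\varpi_nz_{n+1}$. The operator $B^*B-BB^*$ is diagonal with entries $\varpi_{n-1}^2-\varpi_n^2$, where $\varpi_{-1}=0$. So (5.5) holds.

For complex $|\mu|\le2k^2$, define
$$\pi_n(\mu)=\frac{e^{-\mu/k}\,\mu^n}{\varpi_0\cdots\varpi_{n-1}}.$$
Then $B\pi(\mu)=\mu\pi(\mu)$. For $n\le m$, $\pi_n$ is the Poisson weight $e^{-\mu/k}(\mu/k)^n/n!$. For $n\ge m$, we have $|\pi_{n+1}|\le|\pi_n|/4$. Hence $\pi$ is a holomorphic $\ell^2$-valued function bounded by $Ce^{4k}$.

For real $0\le\mu\le k^2$ we have the better bounds
$$\|\pi(\mu)\|_{\ell^2}\le2,\qquad 0\le1-\sum_{n\le m}\pi_n(\mu)\le e^{-m+(e-1)k}\le e^{-6k}.\tag{5.6}$$
The second is the Chernoff bound for the Poisson distribution.

Write $f=\sum c_j\varphi_j$ and fix $N$. For $|t|\le N$, put
$$G(x)=\sum_jc_j\cos(t\sqrt{\mu_j})\,\Delta\varphi_{j,3}(x)\,\pi(\mu_j)\in\ell^2.$$
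By (5.1), $(\Delta+B)G=0$ in $\Omega$. All estimates below are uniform in $|t|\le N$.

**Step 2: $G$ is negligible in $H^1(K)$ for each compact $K\subset\Omega$.** Expand
$$\cos(t\sqrt\mu)\,\pi(\mu)=\sum_nd_n(\mu/k^2)^n.$$
Cauchy's estimates give $\|d_n\|_{\ell^2}\le2^{-n}e^{C_Nk}$. By (5.1), $G=\sum d_ng_n$, where
$$g_n=\Delta\big((k^{-2}A)^nf\big)_3=(-k^{-2}\Delta)^n\Delta f_3.$$
The first expression gives $\|g_n\|_{H^1(\Omega)}\le Ck^3$ for all $n$. For $n\le Mk$, the second expression and Lemma 9 give $\|g_n\|_{H^1(K)}\le e^{C_Mk}\|f_3\|^\delta_{L^1(\omega)}$. Thus
$$\|G\|_{H^1(K)}\le Ce^{C_Nk}\Big(e^{C_Mk}\|f_3\|_{L^1(\omega)}^\delta+k^32^{-Mk}\Big).$$
Since $M$ is arbitrary, this is negligible.

**Step 3: $\|G\|_{L^2(\Omega)}=O(k^{-\infty})$.** Lemma 10, (5.6) and $\sum|c_j|\le Ck^{3/2}$ give
$$\|G\|_{H^1(\Gamma)}^2\le Ck^2\|G\|_{L^2(\Gamma)}^2+O(k^{-\infty}).\tag{5.7}$$
Let $\widetilde G$ be $G$ times the square root of the Jacobian. Let $\chi\in C_c^\infty([0,r_0))$ equal $1$ on $[0,r_0/2]$. Apply Lemma 11 to
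$$w=e^{\int_0^rq}\,\chi\widetilde G,\qquad\lambda=C_*k,$$
where $C_*$ is a large fixed constant.

By Step 2, $Pw=e^{\int_0^rq}[\partial_r^2,\chi]\widetilde G$ is negligible. Also $w(0)=G|_\Gamma$. By (5.7), the term $2\lambda\langle R(0)w(0),w(0)\rangle$ is absorbed by $\lambda^3\|w(0)\|^2$, up to $O(k^{-\infty})$. The weight is at least $1$, so $G=O(k^{-\infty})$ in $L^2(\{r<r_0/2\})$. Step 2 covers the rest of $\Omega$.

**Step 4: recovering $u_3$.** Sum the coordinates $G_0,\dots,G_m$ and use (5.6). This gives
$$\|\Delta u_3(t)\|\le\sqrt{m+1}\,\|G\|_{L^2(\Omega)}+Ck^2e^{-6k}=O(k^{-\infty}).$$
Since $u_3=0$ on $\Gamma$, we get $u_3=O(k^{-\infty})$ in $L^2((-N,N)\times\Omega)$. Its $H^s$ norm on this set is $O(k^s)$ for every $s$. Interpolation and Sobolev embedding finish the proof. ∎

## 6. The spectral inequality

### 6.1. Proof of (a) in Theorem 2

For fixed $k$, the map $f\mapsto\|f_3\|_{L^1(\omega)}$ is a norm on $E_k$. Indeed, if it vanishes, then $f_3\equiv0$ by analyticity. By (5.1) and the boundary condition, $(A^nf)_3\equiv0$ for all $n$. So each eigenprojection of $f$ has zero third component, and $f=0$ by (U).

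If (1.1) fails for every $C$, there are therefore integers $k_n\to\infty$ and unit vectors $f^n\in E_{k_n}$ with $\|f_3^n\|_{L^1(\omega)}\le e^{-nk_n}$. Put $u^n=\cos(t\sqrt A)f^n$. Propositions 7 and 8 give
$$\mu_1^3\le[u^n]_6\le N|u_3^n|_N\longrightarrow0,$$
a contradiction. ∎

### 6.2. Condition (U) is generic

The Piola transform $\varphi\circ\Phi=(D\Phi)\varphi^0/\det D\Phi$ identifies $V(\Omega)$ with $V(\Omega_0)$. On this fixed space, the forms $\int_\Omega|\nabla\varphi|^2$ and $\int_\Omega|\varphi|^2$ depend continuously on $\Phi$ in norm, and analytically along lines. So the eigenvalues are continuous in $\Phi$. The space $E_k$ is also continuous in $\Phi$ wherever $k^2$ is not an eigenvalue.

**Lemma 12.** *Condition (U) holds on a residual subset of $\mathcal D$.*

*Proof.* Let $\mathcal B_m$ be the set of $\Phi$ for which some eigenfunction with eigenvalue at most $m$ has zero third component. It is closed. We show that it contains no nonempty open set $\mathcal O$.

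After shrinking $\mathcal O$, there is $m'>m$ that is not an eigenvalue for any $\Phi\in\mathcal O$, and the number of eigenvalues below $m'$, counted with multiplicity, is constant. Choose $\Phi\in\mathcal O$ with the largest number of *distinct* eigenvalues below $m'$. None of these splits under small perturbations.

Let $\mu$ be one of them, with eigenspace $E$. Under the deformation $I+\varepsilon X$, the first variations of $\mu$ are the eigenvalues on $E$ of the Hadamard form
$$\varphi\mapsto-\int_\Gamma(X\cdot\nu)|\partial_\nu\varphi|^2;$$
see [22, 10]. Since $\mu$ does not split, this form is a multiple of $\|\varphi\|^2$ for every $X$. For an orthonormal basis $(\varphi^i)$ of $E$, it follows that
$$\partial_\nu\varphi^i\cdot\partial_\nu\varphi^j=\delta_{ij}|\partial_\nu\varphi^1|^2\quad\text{on }\Gamma.$$
Dilations change $\mu$ to first order, so $\partial_\nu\varphi^1\not\equiv0$. The vectors $\partial_\nu\varphi^i$ are tangent to $\Gamma$. Hence $\dim E\le2$.

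A nonzero $\varphi\in V$ is everywhere orthogonal to at most one pair $\pm e'$ of unit vectors. Otherwise it would have a fixed direction, be constant in that direction, and so vanish. Therefore the set of $e'\in S^2$ orthogonal to some nonzero $\varphi\in E$ is semialgebraic of dimension at most $1$.

Choose $e'$ close to $\mathbf e$ outside these finitely many sets. Let $Q$ be a small rotation with $Qe'=\mathbf e$. Then $Q\Phi\in\mathcal O\setminus\mathcal B_m$. ∎

Chitour, Kateb and Long [10] proved that the eigenvalues are generically simple. Only the elementary bound $\dim E\le2$ is needed here.

### 6.3. Proof of (a) in Theorem 1

Fix a closed ball $B_0\subset\Omega_0$. Let $\mathcal F_N$ be the set of $\Phi$ such that
$$\|f\|\le e^{Nk}\|f_3\|_{L^1(\Phi(B_0))}\qquad\text{for all }k\ge1,\ f\in E_k.$$
This set is closed. Indeed, the inequality passes to the limit when $k^2$ is not an eigenvalue of the limiting domain, and the remaining $k$ are reached from above.

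By Proposition 3, Lemma 12 and Section 6.1, the union of the $\mathcal F_N$ is residual. By Baire's theorem, the open set
$$\mathcal G=\bigcup_N\operatorname{int}\mathcal F_N$$
is dense. For $\Phi\in\mathcal G$, Lemma 9 with $K=\Phi(B_0)$ gives (1.1) for every $\omega$ of positive measure. ∎

## 7. Controllability

We now deduce (b)–(d) from (a). This completes the proofs of both theorems.

**The Stokes system.** We use the Lebeau–Robbiano construction [17]. Let $\chi=1_\omega$. If $\omega$ is open, we may instead take a nonzero $\chi\in C_c^\infty(\omega)$ with $0\le\chi\le1$. In both cases (a) gives $\|f\|^2\le e^{Ck}\int\chi f_3^2$ on $E_k$.

Let $\delta\le1$, $k\ge1/\delta$ and $\rho(t)=\sin^2(\pi t/\delta)$. For $z(t)=e^{-(\delta-t)A}z^\delta$ with $z^\delta\in E_k$, we have
$$Q(z):=\int_0^\delta\!\!\int_\Omega\rho\chi z_3^2\ \ge\ e^{-Ck}\int_0^\delta\rho\|z\|^2\ \ge\ \frac\delta2e^{-Ck}\|z(0)\|^2.$$
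Let $z$ minimize $\frac12Q(z)+(y_0,z(0))$, and take $v=\rho\chi z_3$. The Euler–Lagrange equation says that $y(\delta)\perp E_k$. It also gives $Q(z)\le e^{Ck}\|y_0\|^2$. Hence, for some $C_1\ge1$,
$$\|v\|_*+\|y(\delta)\|\le e^{C_1k}\|y_0\|.$$
Here $\|\cdot\|_*$ is the space-time $L^2$ norm. For smooth $\chi$ it can be taken to be the norm of $H^1_tL^2_x\cap L^2_tH^2_x$, because $z(t)\in E_k$ and $|\rho'|^2\le Ck^2\rho$. Note that $v$ vanishes at $t=0$ and $t=\delta$.

Now let the solution evolve freely for a further time $\delta$, and choose $k=4C_1/\delta$. Then
$$\|y(2\delta)\|\le e^{C_1k-k^2\delta}\|y_0\|=e^{-3C_1k}\|y_0\|.$$
Repeat this with $\delta_j=2^{-j-2}T$ and $k_j=4C_1/\delta_j$, for $j\ge0$. The state tends to $0$ at time $T$. Since $k_{j+1}=2k_j$, the successive controls satisfy $\|v_{j+1}\|_*\le e^{-C_1k_j}\|y_0\|$. Summing gives $\|v\|_*\le e^{C/T}\|y_0\|$, which proves (b).

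**The linearized Boussinesq system.** On $(0,T/2)$, drive $\vartheta$ to zero using the classical null controllability of the heat equation, whose cost is $e^{C/T}$. On $(T/2,T)$, let $\widetilde v$ be the Stokes control for $y(T/2)$ constructed above with smooth $\chi$. It has compact spatial support in $\omega$ and vanishes at times $T/2$ and $T$. The heat source $v=(\partial_t-\Delta)\widetilde v$ produces $\vartheta=\widetilde v$. So $(y,\vartheta)(T)=0$, at cost $e^{C/T}$.

**The nonlinear systems.** We use the time-iteration form [21] of the source term method [20]. Let $\mathcal X=V$ for (NS), and $\mathcal X=V\times H^1_0$ for (B). The nonlinear terms are bounded bilinear maps from $C_t\mathcal X\cap L^2_tH^2_x$ to $L^2_{t,x}$, uniformly on intervals of length at most $1$. So if the data and control have small size $\varepsilon$, the strong solution exists and differs from the linear solution by $O(\varepsilon^2)$.

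Split $(0,T)$ into consecutive intervals of lengths $T_j=\frac13(\frac23)^jT$. On each one, apply the linear null control for the current state. Let $x_j$ be the $\mathcal X$-norm of that state, and put $K_j=e^{C_2/T_j}$ with $C_2$ large. As long as $K_jx_j\le1$, the solution and control on the $j$-th interval have norm at most $K_jx_j$, and
$$x_{j+1}\le(K_jx_j)^2.$$
Since $K_{j+1}=K_j^{3/2}$, the numbers $s_j=K_j^4x_j$ satisfy $s_{j+1}\le s_j^2$. If $s_0\le\frac12$, the iteration continues indefinitely and the state vanishes at time $T$. The control has norm at most $\sum s_j\le2K_0^4x_0$. This proves (c) and (d). ∎

**Optimality of the rate in (b).** Let $B_0$ be an open ball with closure in $\Omega\setminus\overline\omega$. Take $\Psi\in C_c^\infty(B_0)^3$ with $z_0=\operatorname{curl}\Psi\ne0$, and take $\chi\in C_c^\infty(B_0)$ equal to $1$ near the support of $\Psi$. Let $e^{t\Delta}$ be the heat flow on $\mathbb R^3$.

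By Gaussian bounds, $\operatorname{curl}(\chi e^{t\Delta}\Psi)$ solves the Stokes system on $(0,T)$ with a source of size $O(e^{-c/T})$. This field vanishes on $\omega$. Hence $z=e^{-tA}z_0$ is $O(e^{-c/T})$ in $L^2((0,T)\times\omega)$. Every null control for $y_0=z_0$ satisfies
$$(z_0,z(T))=-\int_0^T\!\!\int_\omega v(t)\,z_3(T-t).$$
The left side tends to $\|z_0\|^2$ as $T\to0$. So $\|v\|_{L^2}\ge e^{c'/T}\|y_0\|$ for small $T$.
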